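\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amsthm, amssymb}
\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Top}{\mathit{Top}}
\newcommand{\trim}{\texttt{Trim}}

\title{A Short Proof of the Time-Round Tradeoff for\\ Collaborative Top Distribution Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the following problem: $K$ agents sample from $n$ distributions in parallel, and must find the $m$ of largest mean within a fixed time and a few rounds of communication. Karpov, Zhang and Zhou (FOCS 2020) proved that $O(\log\frac{\log m}{\log K}+R)$ rounds suffice for a speedup of $\tilde{\Omega}(K^{(R-1)/R})$, with an error probability exponentially small in the time horizon. We give a short proof of this theorem, with a better exponent. Our algorithm has a single subroutine, and its analysis uses only the Chernoff-Hoeffding inequality. We also shorten their proof that the term $\log\frac{\log m}{\log K}$ is necessary.
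\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about how often a team of agents must communicate in order to pick out, by sampling, the $m$ best of $n$ unknown distributions. As usual for multi-armed bandits, we call the distributions {\em arms} and the samples {\em pulls}. Karpov, Zhang and Zhou~\cite{KZZ20} determined the tradeoff between time and rounds almost exactly. Our purpose is to give a much simpler proof of their result.

\paragraph{Collaborative Learning with Limited Interaction.}
There are $K\ge 2$ agents, who share random bits. In one time step every agent may pull one arm and observe an independent reward in $[0,1]$. The $T$ available time steps are cut into rounds whose lengths are fixed in advance. Within a round an agent may adapt to its own observations, but it learns those of the others only when the round is over. In the last round all agents must output the same answer without communicating again.

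\paragraph{Top-$m$ Arm Identification.}
Let $I$ be a set of $n$ arms, let $\theta_i$ be the mean of arm $i$, and let $\theta_{[j]}$ be the $j$-th largest mean. We assume $\theta_{[m]}>\theta_{[m+1]}$, and the task is to output the set $\Top_m$ of the $m$ best arms. We call these arms {\em good} and the others {\em bad}. The {\em gaps} and the {\em instance complexity}~\cite{BWV13} are
\[
\Delta_i \triangleq
\begin{cases}
\theta_i-\theta_{[m+1]}, & \text{if $i$ is good},\\
\theta_{[m]}-\theta_i, & \text{if $i$ is bad},
\end{cases}
\qquad\qquad
H \triangleq \sum_{i\in I}\Delta_i^{-2}.
\]
The agents do not know $H$. An algorithm has {\em speedup} $\beta$ if it succeeds with probability at least $0.99$ whenever $T\ge H/\beta$.

\paragraph{Our Contributions.}
\begin{enumerate}
\item We give an algorithm with $O(\log\frac{\log m}{\log K}+R)$ rounds and error probability at most
\begin{equation}
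\label{eq:main}
n\cdot\exp\left(-\Omega\left(\frac{KT}{H\cdot(\log n+RK^{1/R})}\right)\right).
\end{equation}
Since $\log n+RK^{1/R}\le 2K^{1/R}R\log n$, this implies the main theorem of~\cite{KZZ20} (Theorem~23 there), which has the same number of rounds and the bound
\[
n\cdot\exp\left(-\Omega\left(\frac{K^{(R-1)/R}\,T}{H\cdot(\log(HK)+R\log n)\cdot\log\log n\cdot\log^2(KT/H)}\right)\right).
\]
For $R=\lfloor\log K\rfloor$ our exponent is $\Omega(KT/(H\log(nK)))$. See Section~\ref{sec:ub}.

\item We give a shorter analysis of the hard instances of~\cite{KZZ20}, which show that a speedup of $\sqrt K$ requires $\Omega(\log\frac{\log m}{\log K})$ rounds (Theorem~30 there). It also weakens the hypothesis $K=\Omega(\log^4 m)$ to $K=\Omega((\log\log m)^2)$. See Section~\ref{sec:lb}.
\end{enumerate}
We do not revisit the fixed-confidence result of~\cite{KZZ20}, or the lower bound that it inherits from~\cite{TZZ19}.

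\paragraph{What Becomes Simpler?}
The algorithm of~\cite{KZZ20} is built in three stages. The first reaches a constant error probability, using a centralized PAC algorithm and a comparison of truncated complexities at different pivots. The second amplifies the success probability by trying a geometric sequence of guesses for $H$, and needs certificates and a verifier to discard the wrong guesses. The third replaces $\log\log n$ by $\log\log m$. It relies on subsampling, the best arm algorithm of~\cite{TZZ19}, randomized time budgets, a coupling, and a second sequence of guesses. None of these components appears in our proof.

\paragraph{Related Work.}
The model is due to Hillel et al.~\cite{HKKLS13}, and Tao, Zhang and Zhou~\cite{TZZ19} gave almost tight bounds for $m=1$. The closest work is~\cite{KZZ20}, and we keep the outline of its first stage: distribute the arms at random, let each agent decide all but roughly a square root of them, repeat, and finish the last few arms jointly. Later, Karpov and Zhang~\cite{KZ23} obtained the exponent $\Omega(KT/(H\log n))$ with few words of communication, but their agents communicate in each of $\lceil\log n\rceil$ phases. Time-round tradeoffs without adaptivity inside a round are studied in~\cite{KZ20}. For a single agent, Balagopalan et al.~\cite{BLZ26} handle an unknown instance complexity by a general reduction to the fixed-confidence setting, at a logarithmic cost.

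Our subroutine combines the accept/reject scheme of Bubeck, Wang and Viswanathan~\cite{BWV13} with the halving schedule of Karnin, Koren and Somekh~\cite{KKS13}. Keeping a window of ranks around the expected position of the target is a classical device in selection algorithms~\cite{FR75,MP80}. Inequality~\eqref{eq:spread} below goes back to~\cite{ABM10}. A majority vote among independent agents is discussed as a baseline in~\cite{HKKLS13}, where it is noted to give no speedup at constant error probability. We use it in the opposite regime.

\paragraph{Notations and Conventions.}
The words good and bad, the gaps $\Delta_i$ and the complexity $H$ always refer to the whole instance $I$, even when we work with a subset of it. We write $\log$ for the binary logarithm, and read $\log\frac{\log m}{\log K}$ as $0$ if $m\le K$. Ties are broken by a fixed rule, and the empirical mean of zero pulls is $0$.

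\paragraph{Roadmap.}
Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:ub} and~\ref{sec:lb} prove the upper and the lower bound, and can be read independently. The textbook inequalities that we use are stated in Appendix~\ref{app:tools}.

\section{Technical Overview}
\label{sec:overview}

\subsection{The Upper Bound}

\paragraph{Eliminating by Rank.}
Suppose an agent holds a set of arms of which about $p$ are good. It ranks them by empirical mean, keeps those within $w$ positions of $p$, accepts those above this window, and rejects those below. Then it halves $w$ and repeats. While $w$ is at least twice the uncertainty in $p$, a wrong decision requires one arm to be misordered with $w/2$ arms of the other type, and one of so many arms must have a large gap. In a random $1/K$ share of the arms, the uncertainty in $p$ is governed by $\sqrt m$ and not by $\sqrt n$. This gives $\log\log m$ rounds directly.

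\paragraph{Two Regimes Instead of Many Guesses.}
We aim at an error probability $e^{-\Omega(\lambda)}$, where $\lambda\approx KT/H$ is unknown. The obstacle is that a random partition can be unbalanced, with a probability that does not decrease with $T$. Slightly wider windows push this probability down to $e^{-\Omega(K\log n)}$, which is enough when $\lambda=O(K\log n)$. For larger $\lambda$ no partition is needed, because {\em each agent has time to solve the whole instance alone}, with error $e^{-\Omega(\lambda/K)}$. A majority of the $K$ agents is then wrong with probability $e^{-\Omega(\lambda)}$. We run both methods. If their answers differ, a comparison of just two arms tells us which to keep.

\subsection{The Lower Bound}

The hard instance is a tree of blocks. In each block, the sum of many hidden signs determines which child contains the boundary of $\Top_m$. The main point is that one agent cannot learn this sum. In~\cite{KZZ20} this is shown by estimating posteriors and applying the Berry-Esseen theorem. We instead generate the rewards so that, for about half of the arms, the early rewards do not depend on the sign at all. Many signs then remain exactly uniform. A union bound over the levels of the tree finishes the proof.

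\section{A Collaborative Algorithm for the Fixed-Time Case}
\label{sec:ub}

Our main result is the following.

\begin{theorem}
\label{thm:ub}
Let $I$ be a set of $n$ arms and $1\le m<n$. Let $R$ be an integer with $1\le R\le\log K$, and let $T\ge 20R$.\footnote{This condition only pays for rounding the length of each round up to an integer; in time $T$, at most $T$ rounds can contain a pull. In~\cite{KZZ20} time budgets are treated as real numbers. Under that convention the term $7R+2$ in~\eqref{eq:time} disappears, and our proof applies to every $T$.}
There is a collaborative algorithm that takes at most $T$ time steps and $O(\log\frac{\log m}{\log K}+R)$ rounds, and whose probability of not returning $\Top_m$ is at most~\eqref{eq:main}.
\end{theorem}

\subsection{Preparation}
\label{sec:prepare}

We use two properties of the gaps, both immediate from the definitions:
\begin{gather}
\theta_i-\theta_j\ge\max\{\Delta_i,\Delta_j\}\quad\text{whenever $i$ is good and $j$ is bad;}\label{eq:pair}\\
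\text{any $u\ge1$ arms include one with }\Delta_i^2\ge u/H.\label{eq:spread}
\end{gather}
Our only subroutine is Algorithm~\ref{alg:trim}. We say that it {\em errs} if it accepts a bad arm or rejects a good one.

\begin{algorithm}[ht]
\caption{\trim$(V,p,z,\rho,B)$}
\label{alg:trim}
\KwIn{a set $V\subseteq I$, integers $p,z\ge0$, a rate $\rho\ge2$, and a budget of $B$ pulls per iteration.}
\KwOut{the accepted arms and the undecided arms.}
\While{$|V|>2z$}{
$w\gets\max\{z,\lfloor |V|/(2\rho)\rfloor\}$\;
pull each arm of $V$ afresh $\lfloor B/|V|\rfloor$ times, and rank the arms by decreasing empirical mean\;
accept the arms of rank at most $p-w$, and reject those of rank greater than $p+w$\;
remove these arms from $V$, and decrease $p$ by the number of arms just accepted\;
}
\KwRet{the set of all accepted arms, and $V$.}
\end{algorithm}

An iteration keeps $p$ nonnegative and leaves at most $2w\le\max\{2z,|V|/\rho\}$ arms. This gives the following.

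\begin{observation}
\label{obs:cost}
Whatever the rewards, \trim\ accepts at most $p$ arms and leaves at most $2z$ undecided. If it starts with at most $N$ arms, then its $i$-th iteration starts with at most $N/\rho^{i-1}$ arms, so there are at most $1+\log_\rho N$ iterations.
\end{observation}

\begin{definition}[Balanced Set]
A set $V\subseteq I$ is {\em $(p,z,h)$-balanced} if
\begin{enumerate}
\item[(a)] the number of good arms in $V$ differs from $p$ by at most $z/2$, and
\item[(b)] for every integer $u>z/2$, any $u$ arms of $V$ include one with $\Delta_i^2\ge u/h$.
\end{enumerate}
\end{definition}

By~\eqref{eq:spread}, every set with exactly $p$ good arms is $(p,0,H)$-balanced.

\begin{lemma}
\label{lem:trim}
If $V$ is $(p,z,h)$-balanced, then \trim$(V,p,z,\rho,B)$ errs with probability at most $4|V|e^{-B/(8\rho h)}$.
\end{lemma}

\begin{proof}
Consider an iteration that no error precedes. Suppose it starts with $N$ arms, of which $g$ are good. Correct decisions do not change $g-p$, so $|g-p|\le z/2$ for the current value of $p$. There are two ways to err.
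\begin{enumerate}
\item A bad arm is accepted. At most $p-w-1$ arms are ranked above it, so at least $g-p+w+1$ good arms are ranked below it.
\item A good arm is rejected. At least $p+w$ arms are ranked above it, and at most $g-1$ of them are good. So at least $p-g+w+1$ bad arms are ranked above it.
\end{enumerate}
In both cases some arm is misordered with $u\ge w+1-z/2\ge w/2+1$ arms of the other type. By the choice of $w$, we have $u>z/2$ and $u>N/(4\rho)$. By~(b), one of these $u$ arms has gap at least $\eps\triangleq\sqrt{N/(4\rho h)}$.

An error is therefore impossible if $\eps>1$. If $\eps\le1$, then by~\eqref{eq:pair} an error requires a good arm to be underestimated, or a bad arm to be overestimated, by at least $\eps/2$. By Chernoff-Hoeffding (Lemma~\ref{lem:chernoff}) this has probability at most
\[
N\exp\left(-\lfloor B/N\rfloor\,\eps^2/2\right)\le 2N\exp\left(-\frac{B\eps^2}{2N}\right)=2Ne^{-B/(8\rho h)}.
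\]
By Observation~\ref{obs:cost}, the values of $N$ over all iterations sum to at most $2|V|$.
\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}

For a large enough absolute constant $c$, set
\[
Y=\max\{K,\lceil\ln n\rceil\},\qquad
\rho=Y^{1/R},\qquad
N_j=Y^{2^j+6},\qquad
t=\frac{T}{c\,(\log n+RK^{1/R})}.
\]
Note that $\rho\ge2$ because $R\le\log K$. Let $J$ be the least positive integer with $N_J\ge m$. Then $J\le n$ and $J=O(1+\log\frac{\log m}{\log K})$.

\paragraph{Algorithm and Intuition.}
Algorithm~\ref{alg:main} computes two candidates and then chooses between them. The candidate $S_1$ comes from random partitions and is meant for small horizons. The candidate $S_2$ comes from a vote and is meant for large ones. By Observation~\ref{obs:cost} we always have $|S_1|\le m$, so every call of \trim\ is legal.

\begin{algorithm}[ht]
\caption{Collaborative top-$m$ identification}
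\label{alg:main}
\KwIn{a set $I$ of $n$ arms, parameters $m$ and $R$, and a time horizon $T$.}
\KwOut{a guess for $\Top_m$.}
$S_1\gets\emptyset$, $V\gets I$\;
\For{$j=J,J-1,\dots,1$}{
give each arm of $V$ to an independent, uniformly random agent; let $V_k$ be the share of agent $k$\;
each agent $k$ runs \trim$(V_k,\lfloor(m-|S_1|)/K\rfloor,Y\sqrt{N_j},2,t)$\label{ln:local}\;
communicate; add the accepted arms to $S_1$, and let $V$ be the set of undecided arms\;
}
run \trim$(V,m-|S_1|,0,\rho,\rho Kt)$ jointly, with one round per iteration and the pulls shared evenly; add the accepted arms to $S_1$\label{ln:joint}\;
each agent runs \trim$(I,m,0,2,t)$ alone; let $S_2$ be the most frequent set of accepted arms\label{ln:vote}\;
\lIf{$|S_1|\ne m$}{\KwRet{$S_2$}}
\lIf{$|S_2|\ne m$ or $S_1=S_2$}{\KwRet{$S_1$}}
take $a_1\in S_1\setminus S_2$ and $a_2\in S_2\setminus S_1$, and pull each $\lfloor Kt\rfloor$ times, with the pulls shared evenly\label{ln:duel}\;
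\KwRet{$S_1$ if $a_1$ has the larger empirical mean in these pulls, and $S_2$ otherwise.}
\end{algorithm}

The next lemma describes the two candidates in terms of
\[
\lambda\triangleq\frac{Kt}{32H},
\]
a quantity that only the analysis uses.

\begin{lemma}
\label{lem:candidates}
For every time horizon,
\begin{align}
\Pr[S_1\ne\Top_m]&\le 12n^2\exp\left(-\min\{\lambda,Y^2/16\}\right),\label{eq:S1}\\
\Pr[S_2\ne\Top_m]&\le\exp\left(2Y^2-\lambda\right).\label{eq:S2}
\end{align}
\end{lemma}

We deduce the theorem first, and prove the lemma in Section~\ref{sec:candidates}.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
{\em Rounds.} Iteration $j$ of the for-loop is one round, and it always leaves at most $2KY\sqrt{N_j}\le Y^3\sqrt{N_j}=N_{j-1}$ arms. Line~\ref{ln:joint} thus starts with at most $N_0=Y^7$ arms and takes at most $7R+1$ rounds. In total there are at most $J+7R+O(1)$ rounds.

{\em Time.} By Observation~\ref{obs:cost}, iteration $J$ and Line~\ref{ln:vote} each take time at most $(1+\log n)t$. Iteration $j<J$ takes time at most $(1+\log N_j)t$. If there are such iterations, their total is $O(t\log N_{J-1})=O(t\log m)$. Each round of Line~\ref{ln:joint} takes time at most $\rho t+1$, and Line~\ref{ln:duel} takes at most $2t+1$. These bounds hold for all rewards, so they can serve as the fixed lengths of the rounds. Their sum is
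\begin{equation}
\label{eq:time}
O(\log n+R\rho)\cdot t+7R+2.
\end{equation}
The AM-GM inequality $Rx^{1/R}\le R-1+x$, with $x=\lceil\ln n\rceil$, gives $R\rho=O(\log n+RK^{1/R})$. So for large $c$ the sum is at most $T/2+7R+2\le T$.

{\em Error probability.} Apply~\eqref{eq:S1} if $\lambda\le4Y^2$, and~\eqref{eq:S2} otherwise. In either case, the probability that both candidates are wrong is at most $12n^2e^{-\lambda/64}$.

Suppose now that one candidate equals $\Top_m$. If the algorithm stops before Line~\ref{ln:duel}, it is correct. Otherwise the arm taken from the correct candidate is good and the other arm is bad. By~\eqref{eq:pair} and~\eqref{eq:spread} their means differ by at least $H^{-1/2}$. By Chernoff-Hoeffding, the comparison fails with probability at most $2\exp(-\lfloor Kt\rfloor/(2H))\le4e^{-\lambda}$.

Since $n\ge2$, the total error probability $P$ is at most $13n^2e^{-\lambda/64}\le n^6e^{-\lambda/64}$. Hence $P\le P^{1/6}\le ne^{-\lambda/384}$, which is~\eqref{eq:main}.
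\end{proof}

\subsection{Small and Large Time Horizons}
\label{sec:candidates}

It remains to prove Lemma~\ref{lem:candidates}. We first check that the random shares are balanced.

\begin{lemma}
\label{lem:partition}
Suppose that iteration $j$ starts with a set $V$ containing $g\le N_j$ good arms, and let $z=Y\sqrt{N_j}$. With probability at least $1-4ne^{-Y^2/16}$, all the shares $V_k$ are $(\lfloor g/K\rfloor,z,2H/K)$-balanced.
\end{lemma}

\begin{proof}
Fix $k$, and note that $z\ge Y^5\ge8Y^2$. By Chernoff-Hoeffding, the number of good arms in $V_k$ is within $z/4$ of $g/K$, except with probability $2e^{-z^2/(8N_j)}=2e^{-Y^2/8}$. As $z/4\ge1$, this gives~(a).

For~(b), fix an integer $u$ with $z/2<u\le n$, and let $W=\{i\in V:\Delta_i^2<Ku/(2H)\}$. We need $|W\cap V_k|<u$. By~\eqref{eq:spread} we have $|W|\le Ku/2$, so $\bE|W\cap V_k|\le u/2$. By Chernoff-Hoeffding, $\Pr[|W\cap V_k|\ge u]\le e^{-u/6}\le e^{-Y^2/8}$.

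Summing over $u$ and $k$, the failure probability is at most $K(n+2)e^{-Y^2/8}$. The lemma follows because $n+2\le2n$ and $K\le Y\le2e^{Y^2/16}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:candidates}]
If no call of \trim\ in Lines~\ref{ln:local} and~\ref{ln:joint} errs, then every arm is decided correctly and $S_1=\Top_m$. Condition on any error-free history before iteration $j$. Then $V$ contains exactly $m-|S_1|$ good arms. This number is at most $N_j$, since $m\le N_J$ and since $|V|\le N_j$ for $j<J$. By Lemmas~\ref{lem:partition} and~\ref{lem:trim}, an error occurs in iteration $j$ with probability at most $4ne^{-Y^2/16}+4ne^{-\lambda}$; here we used $\sum_k|V_k|\le n$. If the whole for-loop is error-free, then the set $V$ in Line~\ref{ln:joint} is $(m-|S_1|,0,H)$-balanced, so that call errs with probability at most $4ne^{-4\lambda}$. Adding these bounds and using $J\le n$ gives~\eqref{eq:S1}.

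The set $I$ is $(m,0,H)$-balanced. By Lemma~\ref{lem:trim}, each of the $K$ independent runs in Line~\ref{ln:vote} errs with probability at most $4ne^{-t/(16H)}=4ne^{-2\lambda/K}$. If $S_2\ne\Top_m$, then at least $K/2$ of them err. Therefore
\[
\Pr[S_2\ne\Top_m]\le2^K\left(4ne^{-2\lambda/K}\right)^{K/2}=(16n)^{K/2}e^{-\lambda}.
\]
Since $K\le Y$ and $\ln(16n)\le4Y$, this gives~\eqref{eq:S2}.
\end{proof}

\section{A Lower Bound for the Fixed-Time Case}
\label{sec:lb}

We now show that the first term in the round complexity cannot be removed.

\begin{theorem}
\label{thm:lb}
There is an absolute constant $C$ such that the following holds for all $m\ge4$ and $K\ge C(\log\log m)^2$. If a $K$-agent algorithm returns $\Top_m$ with probability at least $0.99$ whenever $T\ge H/\sqrt K$, then it uses $\Omega(\log\frac{\log m}{\log K})$ rounds on some instance.
\end{theorem}

As in the proof in~\cite{KZZ20}, all the hard instances are run with one common horizon, which is why the hypothesis is written with an inequality. Up to the choice of parameters, the instances are those of~\cite{KZZ20}. From there we also take the conditioning step in Lemma~\ref{lem:bias} and the idea of reading a pull as a guess.

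\subsection{The Hard Instances}

Let $b_0=40K$ and $b_j=b_{j-1}^4+(2b_{j-1}+1)b_{j-1}$. These numbers are even, and $b_{j-1}^4\le b_j\le2b_{j-1}^4$. We may assume $m\ge b_1$, since otherwise $\log m/\log K=O(1)$. Let $D$ be the largest index with $b_D\le m$. Then $D=\Omega(\log\frac{\log m}{\log K})$ and $D\le\log\log m$. Put
\[
M=576m,\qquad \eps_j=\sqrt{b_j/M}\le1/24\quad(0\le j\le D).
\]

All arms are Bernoulli. A {\em block} of height $0$ with center $\mu$ has $b_0/2$ arms of mean $\mu+\eps_0$ and $b_0/2$ arms of mean $\mu-\eps_0$. For $j\ge1$, write $b=b_{j-1}$ and $s=b^4$. A block of height $j$ with center $\mu$ consists of the following independent parts, with $b_j$ arms in total.
\begin{itemize}
\item There are $2b+1$ {\em children}, indexed by $x=-b,\dots,b$. Child $x$ is a block of height $j-1$ with center $\mu+3x\eps_{j-1}$.
\item There are $s$ {\em outer arms} with means $\mu+\sigma_i\eps_j$, where the sign vector $\sigma$ is uniform on
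\[
\Sigma_b=\Big\{\sigma\in\{\pm1\}^s:\ \textstyle\sum_i\sigma_i=2b\xi\text{ for some integer }\xi\in[-b,b]\Big\}.
\]
We call child $\xi$ the {\em selected} child.
\end{itemize}
As $b\ge40$, we have $\eps_j/\eps_{j-1}\ge b^{3/2}\ge6b+2$. By induction, all means in the block are within $\eps_j$ of $\mu$, and those in its children are within $(3b+1)\eps_{j-1}\le\eps_j/2$ of $\mu$. Means in distinct children $x,x'$ differ by at least $|x-x'|\,\eps_{j-1}$.

The instance $I$ consists of a block $I_D$ of height $D$ with center $1/2$, and $m-b_D/2$ further arms of mean $3/4$. The assignment of arms to blocks is fixed, and only the signs are random. For $j=D,\dots,1$, let $I_{j-1}$ be the selected child of $I_j$. Let $\mu^\star$ be the center of $I_0$.

\begin{lemma}
\label{lem:instance}
The good arms of $I$ are exactly those with mean above $\mu^\star$, and $H\le10DM$.
\end{lemma}

\begin{proof}
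Of the $s+2b^2$ arms in $I_j\setminus I_{j-1}$, exactly $(s/2+b\xi)+b(b-\xi)=s/2+b^2$ lie above $I_{j-1}$, and the others lie below it. So exactly half of $I_D$ lies above $\mu^\star$, which proves the first claim.

It follows that $\Delta_i\ge|\theta_i-\mu^\star|$ for every arm. The outer arms of $I_j$ thus contribute at most $s(\eps_j/2)^{-2}\le4M$ to $H$. Its unselected children contribute at most $2b\,\eps_{j-1}^{-2}\sum_{d\ge1}d^{-2}\le4M$. The block $I_0$ contributes at most $M$, and the arms of mean $3/4$ at most $64m\le M$.
\end{proof}

\subsection{Learning the Bias}

\begin{lemma}
\label{lem:bias}
Fix a block of height $j\ge1$. A player who makes at most $2m$ adaptive pulls of its outer arms names the selected child with probability $O(1/b_{j-1})$.
\end{lemma}

\begin{proof}
Write $b=b_{j-1}$, $s=b^4$ and $\eps=\eps_j$. Suppose first that $\sigma$ is uniform on all of $\{\pm1\}^s$, and that the player has to guess $\sum_i\sigma_i$.

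Let $a=\lfloor1/(36\eps^2)\rfloor$, and let $P_+$ and $P_-$ be the laws of the first $a$ rewards of an arm with sign $+1$ and $-1$. By Lemma~\ref{lem:pinsker}, their total variation distance is at most $3\eps\sqrt a\le1/2$. So we can write $P_\pm=\frac12Q+\frac12Q_\pm$ for distributions $Q,Q_+,Q_-$, taking $Q$ proportional to $\min\{P_+,P_-\}$. Declare each arm {\em mute} with probability $1/2$, independently of everything else. Draw the first $a$ rewards of arm $i$ from $Q$ if it is mute, and from $Q_{\sigma_i}$ if not. This does not change the joint law of signs and rewards.

We tell the player which arms are mute, and disclose the signs of all other arms. We also disclose the sign of a mute arm when it is pulled for the $(a+1)$-th time. The likelihood of the player's view does not depend on the undisclosed signs. Given that view, they are therefore independent and uniform.

Except with probability $e^{-s/32}$, at least $3s/8$ arms are mute. At most $2m\cdot36\eps^2=b_j/8\le s/4$ arms are pulled more than $a$ times, so at least $s/8$ signs then stay undisclosed. By Lemma~\ref{lem:binomial}, the guess is correct with probability at most $\sqrt{8/s}+e^{-s/32}=O(b^{-2})$.

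Finally, $\Sigma_b$ allows $2b+1$ even values of $\sum_i\sigma_i$, each of absolute value at most $2\sqrt s$. By Lemma~\ref{lem:binomial}, $\Pr[\sigma\in\Sigma_b]=\Omega(1/b)$. Conditioning on this event multiplies the success probability by at most $O(b)$.
\end{proof}

\subsection{Concluding the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Run the algorithm on the random instance $I$ with $T=\lceil10DM/\sqrt K\rceil$. By Lemma~\ref{lem:instance} it succeeds with probability at least $0.99$. For large $C$ we have $T\le m$. Let $\E_r$ be the event that, in the first $r$ rounds, the agents together make at most $T$ pulls in $I_{D-r}$. The event $\E_0$ always holds.

Let $1\le r\le D$. Suppose that an agent names a block of height $D-r$, using what it has seen before the communication that ends round $r$. We claim that
\begin{equation}
\label{eq:guess}
\Pr[\E_{r-1}\text{ holds and the named block is }I_{D-r}]=O(1/b_{D-r}).
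\end{equation}
To see this, condition on which block is $I_{D-r+1}$, and on all signs other than those of its outer arms. Its own sign vector is still uniform on $\Sigma_{b_{D-r}}$, because its identity depends only on the outer arms of the blocks strictly containing it. A player with access to its outer arms can simulate the first $r-1$ rounds of all agents and then round $r$ of the given agent, generating all other rewards itself. The player gives up rather than exceed $2T$ real pulls, which is never necessary on $\E_{r-1}$. So~\eqref{eq:guess} follows from Lemma~\ref{lem:bias}.

We use~\eqref{eq:guess} twice. First, let agent $k$ name the block of height $D-r$ in which it makes its $\tau$-th pull, if there is such a block and the pull falls in the first $r$ rounds. Summing over the $KT$ pairs $(k,\tau)$ and applying Markov's inequality gives
\[
\Pr[\E_{r-1}\wedge\overline{\E_r}]=O(K/b_{D-r}).
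\]
Second, by Lemma~\ref{lem:instance}, $I_0$ is the only block of height $0$ that has both good and bad arms. An agent that outputs $\Top_m$ within $D$ rounds can therefore name $I_0$, and~\eqref{eq:guess} applies with $r=D$. Altogether, the algorithm succeeds within $D$ rounds with probability at most
\[
O(1/b_0)+\sum_{r=1}^{D-1}O(K/b_{D-r})=O(1/K).
\]
This is less than $0.99$ for large $C$, so on some instance the algorithm uses more than $D$ rounds.
\end{proof}

\appendix

\section{Probability Tools}
\label{app:tools}

The following facts are standard. The upper bound uses only the first.

\begin{lemma}[Chernoff-Hoeffding]
\label{lem:chernoff}
Let $X$ be a sum of at most $N$ independent random variables with values in $[0,1]$. For $x>0$, each of $\Pr[X\ge\bE X+x]$ and $\Pr[X\le\bE X-x]$ is at most $e^{-2x^2/N}$. If $\bE X\le\nu$, then $\Pr[X\ge2\nu]\le e^{-\nu/3}$.
\end{lemma}

\begin{lemma}[Pinsker's inequality for coins]
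\label{lem:pinsker}
If $\mu\pm\eps\in[3/8,5/8]$, then the laws of $a$ independent Bernoulli samples with mean $\mu+\eps$ and with mean $\mu-\eps$ are at total variation distance at most $3\eps\sqrt a$.
\end{lemma}

Indeed, their Kullback-Leibler divergence is at most $a(2\eps)^2/(\frac38\cdot\frac58)\le18a\eps^2$, and the distance is at most the square root of half the divergence.

\begin{lemma}[Binomial estimates, from Stirling's formula]
\label{lem:binomial}
Let $Z$ be a sum of $s\ge1$ independent uniform signs. Then $\Pr[Z=x]\le s^{-1/2}$ for every $x$. If $s\ge4$ and $x$ are even and $|x|\le2\sqrt s$, then $\Pr[Z=x]=\Omega(s^{-1/2})$.
\end{lemma}

\end{document}
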